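\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\pd}{\partial}

\begin{document}
\title{A short proof that thin levels can compress}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blair and Zupan that infinitely many knots have a thin position with a compressible thin level. For the knots constructed here, every thin position has such a level.
\end{abstract}

\section{Introduction}

Gabai introduced thin position on the way to Property R~\cite{Ga}, and it has become a standard source of surfaces in knot exteriors. Thompson showed that if a thin position has a thin level, then the exterior contains an essential meridional planar surface~\cite{Th}. Wu proved that a thin level of least width is itself essential~\cite{Wu}, and Tomova restricted the ways in which the other thin levels can compress~\cite{To}. This work left open a question of Thompson.

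\begin{question}
Must every thin level of a knot in thin position be incompressible?
\end{question}

Blair and Zupan showed that the answer is no~\cite{BZ}. They construct embeddings of width $78$ and exclude every thinner embedding, case by case. Their argument uses theorems on thin levels from \cite{Wu,To,BT} and the distance bounds of Johnson and Tomova~\cite{JT}. It also requires a classification of essential planar surfaces with few punctures, and a choice of twisting parameters that makes six auxiliary knots nontrivial. We prove their theorem, in a slightly stronger form, without these ingredients.

\begin{theorem}\label{main}
For each $n\geq 7$ there is a knot $K_n$ with $2n^2\leq w(K_n)\leq 2n^2+28$ such that every thin position of $K_n$ has a compressible thin level. In particular, infinitely many knots admit a thin position with a compressible thin level.
\end{theorem}

As in \cite{BZ}, we place two nontrivial tangles side by side on top of a piece of high distance. The new point is to make that piece large: it comes from an $n$-bridge sphere $\Sigma$, while the two tangles stay fixed. The tangles add only $28$ to the width, whereas a level with more punctures than $\Sigma$ would add at least $4n+2$. So no level of a thin position is wider than $\Sigma$, and high distance then forces $\Sigma$ itself to be a level. A disk on one side of $\Sigma$ separates the two tangles, and it shows that the first thin level on that side compresses. We never need to determine the thin position.

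The fact that $\Sigma$ must be a level (Proposition~\ref{level}) is a variant, for arbitrary height functions, of the spanning and splitting dichotomy of Johnson~\cite{Jo} and Johnson--Tomova~\cite{JT}. The terms ``mostly above'' and ``mostly below'' are theirs, and the comparison of distance with Euler characteristic goes back to Hartshorn~\cite{Ha} and Bachman--Schleimer~\cite{BS}. High distance is also used to control width in \cite{BT,HT}. Since we do not need a sharp constant, we can prove the proposition directly, using finitely many copies of $\Sigma$. Apart from classical facts, the only result we quote is the existence of bridge spheres of high distance.

Section~\ref{prelim} fixes definitions. In Section~\ref{distance} we prove Proposition~\ref{level}. We construct $K_n$ in Section~\ref{construction} and prove Theorem~\ref{main} in Section~\ref{thin}.

\section{Preliminaries}\label{prelim}

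Fix a Morse function $h:S^3\to\R$ with exactly two critical points. An embedding $k$ of a knot $K$ is assumed to miss these points, and $h|_k$ is assumed to be Morse with distinct critical values. A \emph{level sphere}, or \emph{level}, is a sphere $h^{-1}(t)$ transverse to $k$. Choose one level between each two consecutive critical values of $h|_k$. The \emph{width} $w(k)$ is the total number of points in which these levels meet $k$. The least width of an embedding of $K$ is $w(K)$, and an embedding that attains it is a \emph{thin position}. A level is \emph{thin} if the next critical point of $k$ above it is a minimum and the next one below it is a maximum. If a level meets $k$ in $2m$ points, then levels with $2,4,\dots,2m-2$ points occur on both sides of it, so
\begin{equation}\label{square}
w(k)\geq 2m^2.
\end{equation}

Surfaces are transverse to $k$, and remain so during isotopies. The \emph{punctures} of a surface $S$ are the points of $S\cap k$, and $S_k$ is the part of $S$ in the exterior of $k$. A \emph{small disk} is a disk with at most one puncture. Two disks with the same boundary have the same number of punctures modulo $2$; we call this \emph{parity}.

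Let $S$ be a sphere. A simple closed curve in $S-k$ is \emph{essential} if it bounds no small disk in $S$. A \emph{compressing disk} for $S$ is a disk in $S^3-k$ that meets $S$ exactly in its boundary, an essential curve. The sphere is \emph{compressible} if it has such a disk.

Let $F$ be a union of disjoint spheres and let $\Delta\subset S^3-k$ be a disk transverse to $F$, with $\pd\Delta$ contained in $F$ or disjoint from it. Parity and the usual surgery along innermost circles give two facts.
\begin{itemize}
\item[(A)] If some circle of $\Delta\cap F$ bounds no disk in $F-k$, then one of the circles of $\Delta\cap F$ bounds a compressing disk for $F$.
\item[(B)] Otherwise, if $\pd\Delta$ misses $F$, then $\pd\Delta$ bounds a disk missing $k\cup F$.
\end{itemize}
In both cases the new disk lies arbitrarily close to $\Delta\cup F$.

A \emph{tangle} $(B,\tau)$ is a ball with a collection of disjoint properly embedded arcs, its \emph{strands}. It is \emph{trivial} if the strands are simultaneously parallel into $\pd B$. A strand is \emph{unknotted} if it is parallel into $\pd B$ once the other strands are erased. If a ball in $B$ meets an unknotted strand in one arc, then this arc is unknotted in that ball, because the unknot has no nontrivial summand.

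Suppose that a sphere $\Sigma$ with $2n\geq6$ punctures cuts $(S^3,k)$ into tangles $(B^\pm,\tau^\pm)$. The \emph{curve graph} of $\Sigma$ has a vertex for each isotopy class of essential curves in $\Sigma-k$, and edges of length one joining classes with disjoint representatives. The \emph{disk set} $\D^\pm$ consists of the classes that bound disks in $B^\pm-\tau^\pm$. When both disk sets are nonempty, the distance between them is denoted $d(\Sigma)$. If both tangles are trivial, $\Sigma$ is an \emph{$n$-bridge sphere}.

\begin{theorem}[\cite{IS}; see also \cite{BTY}]\label{exist}
For all $n\geq3$ and all $D$, there is a knot in $S^3$ with an $n$-bridge sphere $\Sigma$ such that $d(\Sigma)>D$.
\end{theorem}

We also use two classical results. By Cerf~\cite{Ce}, in a generic path of functions on a closed surface, each function has finitely many critical points, all nondegenerate or of birth--death type, and at most two of them lie at any one height. By Waldhausen~\cite[Proposition 3.1]{Wa}, a connected incompressible surface in $\Sigma_k\times[0,1]$ whose boundary consists of one core of each annulus of $\pd\Sigma_k\times[0,1]$ is isotopic to $\Sigma_k\times\{\frac12\}$.

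\section{Level spheres and distance}\label{distance}

\begin{proposition}\label{level}
Let $\Sigma$ be a sphere with $2n\geq 6$ punctures that cuts $(S^3,k)$ into two tangles with unknotted strands and nonempty disk sets. Suppose that $d(\Sigma)>12n$ and that every level sphere has at most $2n$ punctures. Then some level sphere is isotopic to $\Sigma$.
\end{proposition}

We assume these hypotheses throughout the section. Let $M=\Sigma\times[0,1]$ be a product neighborhood of $\Sigma$ that meets $k$ in $2n$ fibers. We compare curves on the \emph{slices} $\Sigma_s=\Sigma\times\{s\}$ by projecting them to $\Sigma$. A number $t$ is \emph{exceptional} for a slice if it is a critical value of $h$ on that slice or the height of one of its punctures. A \emph{level curve} of a slice is a component of its intersection with $h^{-1}(t)$, where $t$ is not exceptional.

\begin{lemma}\label{slices}
After an isotopy of $M$, there are $4n$ slices with the following properties.
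\begin{enumerate}
\item Each has finitely many exceptional values, and no two share one.
\item None has a level curve in $\D^+\cup\D^-$, and no two have isotopic essential level curves.
\end{enumerate}
\end{lemma}

\begin{proof}
Move $\Sigma$ slightly and take $M$ thin, so that $M$ misses the critical points of $h$ and of $h|_k$, and the arcs of $k\cap M$ occupy disjoint intervals of heights. Choose compressing disks $D^-\in\D^-$ for $\Sigma_0$ and $D^+\in\D^+$ for $\Sigma_1$, on the sides away from $M$. By an isotopy supported away from $k$ and the critical points of $h$, carry product neighborhoods of these disks to tiny vertical solid cylinders. Now $\Sigma_0$ has a level curve in $\D^-$ and $\Sigma_1$ has one in $\D^+$.

These properties survive small perturbations of $h|_M$. Any such perturbation can be realized by sliding $M$ along a vector field that is transverse to the levels and, near $M$, tangent to $k$. We may therefore assume that the path of functions $h|_{\Sigma_s}$ is generic in the sense of Cerf. Let $L(s)$ be the set of classes of essential level curves of $\Sigma_s$.

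We claim that $L(s)$ is never empty. Cut $\Sigma_s$ along its level curves at one height between each two consecutive exceptional values. Each piece contains at most one puncture and at most two critical points. Ignoring the puncture, it has Euler characteristic at least $-2$, and hence at most four boundary circles. If all the cutting curves bounded small disks, these disks would be nested or disjoint, and the complement of their union would be one of the pieces. Then $\Sigma_s$ would have at most five punctures. This proves the claim.

Distinct level curves of a slice are disjoint, so $L(s)$ has diameter at most one. Moreover, each element of $L(s)$ belongs to $L(s')$ for all $s'$ near $s$. Since $[0,1]$ is connected, $\bigcup_s L(s)$ spans a connected subgraph of the curve graph, and this subgraph meets both disk sets. So for $i=1,\dots,4n$ there is an $s_i$ such that $L(s_i)$ contains a vertex at distance exactly $3i-1$ from $\D^-$. All of $L(s_i)$ then lies at distance between $3i-2$ and $3i$ from $\D^-$. As $d(\Sigma)>12n$, the slices $\Sigma_{s_i}$ satisfy (2). To obtain (1), perturb once more so as to add a small generic constant to $h$ on each of them. This does not change their level curves.
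\end{proof}

Fix these $4n$ slices.

\begin{lemma}\label{euler}
Let $Q$ be a level sphere whose height is exceptional for none of the slices. Then at most $4n-2$ slices $P$ have the property that $Q\cap P$ contains a curve essential in $P$.
\end{lemma}

\begin{proof}
Suppose that $4n-1$ slices have this property. Call them $P_1,\dots,P_{4n-1}$, in their order in $M$, and choose $c_i\subset Q\cap P_i$ essential in $P_i$. By (A) and Lemma~\ref{slices}(2),
\begin{equation}\label{trivial}
\text{a curve of $Q\cap P_i$ that bounds a disk in $Q_k$ also bounds one in $P_i-k$.}
\end{equation}
In particular, no $c_i$ bounds a disk in $Q_k$, and so $Q$ has punctures.

Cut $Q_k$ along those curves of $Q\cap(P_1\cup P_3\cup\dots\cup P_{4n-1})$ that do not bound disks in $Q_k$. No resulting piece is a disk or a sphere. For even $i$, let $Z_i$ be the piece containing $c_i$. The interior of $Z_i$ meets the odd slices only in curves that bound disks in $Z_i$. Deleting these disks leaves a connected surface $Z_i'$ that contains $c_i$, and therefore lies between $P_{i-1}$ and $P_{i+1}$. Thus the $2n-1$ pieces $Z_i$ are distinct.

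Suppose that $Z_i$ is an annulus, so that $c_i$ is its core. By \eqref{trivial}, we can fill the holes of $Z_i'$ with unpunctured disks in $P_{i\pm1}$. This gives a homotopy in $M-k$ from $c_i$ to a component of $\pd Z_i$. That component is either a meridian of $k$ or a level curve of $P_{i\pm1}$. Project the homotopy to $\Sigma-k$. The first case is impossible because $c_i$ is essential. The second contradicts Lemma~\ref{slices}(2), since homotopic essential simple closed curves are isotopic.

Hence $\chi(Z_i)\leq-1$ for each even $i$, and $\chi(Q_k)\leq 1-2n$. But $Q$ has at most $2n$ punctures, so $\chi(Q_k)\geq2-2n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{level}]
Let $t$ be nonexceptional for a slice $P$. If all the level curves of $P$ at height $t$ bound small disks in $P$, then the complement of these disks is connected. We call it the \emph{main part} of $P$, and say that $P$ is \emph{mostly above} or \emph{mostly below} $t$ according to where the main part lies. Whether $P$ is mostly above $t$ can change only when $t$ crosses an exceptional value of $P$.

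The exceptional values of our $4n$ slices cut $\R$ into finitely many intervals. In the first interval every slice is mostly above, and in the last none is. Take the last interval in which some slice is mostly above. By Lemma~\ref{slices}(1), exactly one slice $P^+$ is mostly above there. Choose a level sphere $Q$ at a height in this interval. By Lemma~\ref{euler}, one of the other $4n-1$ slices, say $P^-$, is mostly below. We will show that $Q$ is isotopic to $\Sigma$.

First we count punctures. Let $N\subset M$ be the product between $P^-$ and $P^+$, and let $\zeta\subset N$ be a generic arc joining their main parts. The ends of $\zeta$ lie on opposite sides of $Q$, so some component $Q_0$ of $Q\cap N$ meets $\zeta$ an odd number of times. Each component $\gamma$ of $\pd Q_0$ bounds a small disk $C_\gamma$ in $\pd N$, which misses $\zeta$. It also bounds a disk $\Delta_\gamma$ in $Q$ whose interior misses $Q_0$. The mod $2$ cycle $Q_0+\sum C_\gamma$ is nonzero in $H_2(N;\mathbb Z/2)$, as $\zeta$ shows, so it meets all $2n$ arcs of $k\cap N$. By parity, $|\Delta_\gamma\cap k|\geq|C_\gamma\cap k|$. Therefore
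\[
2n\ \leq\ |Q_0\cap k|+\sum_\gamma|C_\gamma\cap k|\ \leq\ |Q_0\cap k|+\sum_\gamma|\Delta_\gamma\cap k|\ =\ |Q\cap k|\ \leq\ 2n.
\]
So $Q$ has exactly $2n$ punctures and every $\Delta_\gamma$ is small. Each curve of $Q\cap\pd N$ lies in some $\Delta_\gamma$, and hence bounds a small disk in $Q$ as well as in $\pd N$.

Next we remove these curves. Take an innermost small disk $\Delta\subset Q$ bounded by one of them, and let $C\subset\pd N$ be the small disk with the same boundary. By parity, $\Delta$ and $C$ are both unpunctured or both once punctured. The disk $\Delta$ lies in $N$ or in one of the two complementary tangles. If it lies in $N$, the sphere $\Delta\cup C$ has too few punctures to separate the ends of $N$. In every case, then, $\Delta\cup C$ bounds a ball in the piece containing $\Delta$. Since all strands are unknotted, this ball meets $k$ in the empty set or in an unknotted arc from $\Delta$ to $C$. Push the ball, together with the part of $Q$ in it, across $C$. This isotopy removes at least one curve of $Q\cap\pd N$, creates none, and fixes the ends of $\zeta$.

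Eventually $Q$ misses $\pd N$ and still separates the ends of $\zeta$. It therefore lies in $N$, separates the ends of $N$, and meets each arc of $k\cap N$ exactly once. It is incompressible in $N$: of the two spheres produced by a compression, one would separate the ends of $N$ and carry all $2n$ punctures, leaving none for the other. By Waldhausen's theorem, $Q$ is isotopic to a slice.
\end{proof}

\section{The knots $K_n$}\label{construction}

We use a standard tangle $\alpha$, the sum of two columns of three half twists. Draw the four-string braid $\sigma_1^3\sigma_3^3$ vertically. Join the two middle top ends by a maximum and the two middle bottom ends by a minimum. Bend the two outer top ends outward, over one maximum each, and down to the bottom. The result is a $2$-strand tangle with all four ends at the bottom and with three maxima above one minimum.

Neither strand crosses itself in this diagram, so both are unknotted. Joining each bent end to its neighbor at the bottom produces the sum of two trefoils, which has bridge number three~\cite{Sc}. The same operation on a trivial tangle gives bridge number at most two, so $\alpha$ is nontrivial.

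Fix $n\geq7$. By Theorem~\ref{exist}, there is a knot $J$ with an $n$-bridge sphere $\Sigma$ of distance greater than $12n$. Draw $J$ with $\Sigma$ level, with $n$ minima and all the crossings below $\Sigma$, and with $n$ caps side by side above it. Let $N_1$ be a ball above $\Sigma$ that cuts off the tops of the first two caps, and let $N_2$ be a disjoint ball that cuts off the tops of the next two. Replace the contents of each $N_j$ by a copy of $\alpha$, with its ends braided so that it joins the same pairs of points as before. The result is a knot $K_n$.

Let $(B^+,\tau^+)$ be the tangle of $K_n$ above $\Sigma$, and let $\alpha_j\subset\tau^+$ be the pair of strands that pass through $N_j$. Each $(B^+,\alpha_j)$ is homeomorphic to $\alpha$, and there is a properly embedded disk $E\subset B^+-\tau^+$ that separates $\alpha_1$ from $\alpha_2$.

\begin{lemma}\label{far}
The sphere $\Sigma$ cuts $K_n$ into tangles with unknotted strands and nonempty disk sets, and $d(\Sigma)>12n$.
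\end{lemma}

\begin{proof}
All strands are unknotted by construction, the lower tangle is that of $J$, and $\pd E$ lies in the upper disk set. It remains to show that the upper disk set of $K_n$ is contained in that of $J$.

The sphere $\pd N_j$ has no compressing disk in $N_j$. Such a disk would separate the two unknotted strands of $\alpha$, making $\alpha$ trivial. Nor does it have one in the rest of $B^+$, because after erasing $\tau^+-\alpha_j$, the region between $\pd N_j$ and $\Sigma$ is a product with four vertical strands. By (A) and (B), a curve in $\Sigma$ that bounds a disk in $B^+-\tau^+$ also bounds one that misses $N_1\cup N_2$. This last disk misses $J$.
\end{proof}

\begin{lemma}\label{upper}
$w(K_n)\leq2n^2+28$.
\end{lemma}

\begin{proof}
Put the critical points in $N_1$ above those in $N_2$, and put both above the remaining $n-4$ maxima. From the top down, the levels meet the knot in
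\[
2,\,4,\,6,\,\mathbf{4},\,\mathbf{6},\,8,\,\mathbf{10},\,\mathbf{8},\,10,\,12,\dots,\,2n,\,2n-2,\dots,\,2
\]
points. The bold terms add up to $28$ and the others to $2n^2$.
\end{proof}

\section{Thin position of $K_n$}\label{thin}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k$ be any thin position of $K_n$. Since $n\geq7$, Lemma~\ref{upper} gives
\[
w(k)\leq2n^2+28<2(n+1)^2.
\]
By \eqref{square}, every level has at most $2n$ punctures. By Lemma~\ref{far} and Proposition~\ref{level}, some level $Q$ is isotopic to $\Sigma$. In particular $w(K_n)\geq2n^2$, so the knots $K_n$ are pairwise distinct.

Replacing $h$ by $-h$ if necessary, we identify the tangle above $Q$ with $(B^+,\tau^+)$. Strands in this ball that have no minima form a trivial tangle. Since $\alpha$ is nontrivial, each of $\alpha_1$ and $\alpha_2$ contains a minimum. Let $R$ be a level just below the lowest minimum above $Q$. No level has more punctures than $Q$, so the first critical point above $Q$ is a maximum. Hence $R$ is a thin level.

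Both $\alpha_1$ and $\alpha_2$ meet $R$, because each has its ends on $Q$ and a minimum above $R$. Suppose that $R$ is incompressible. By (A) and (B), we can replace $E$ by a disk in $B^+-\tau^+$ that has the same boundary and misses $R$. The new disk still separates $\alpha_1$ from $\alpha_2$, since its boundary separates their endpoints. But it is disjoint from the connected set $\alpha_1\cup R\cup\alpha_2$, a contradiction. Thus the thin level $R$ is compressible.
\end{proof}

\end{document}
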